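# Signatures and prime ideals of hermitian Witt groups over arbitrary commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astier and Unger proved that, for a central simple algebra with involution over a field, signatures account for all "prime ideals" of the Witt group away from 2 and for all its morphisms to $\mathbb Z$. We solve the same classification problem for Azumaya algebras with involution over every commutative ring containing $1/2$, and for all module-finite algebras with involution over semilocal rings. In general there are further prime ideals, which come from the higher cohomology of the real spectrum. We also determine exactly when a nonsingular reference form exists. The main tool is an extension of Brumfiel's theorem to all module-finite algebras with involution.

## 1. Introduction

Throughout, $R$ is a commutative ring containing $1/2$, and $(A,\sigma)$ is a *finite* $R$-algebra with involution. This means that $A$ is finitely generated as an $R$-module and $\sigma$ is $R$-linear. We call $(A,\sigma)$ *Azumaya* if $A$ is separable and projective over $R$, and $R$ is the ring of $\sigma$-fixed central elements. It is then *of the first kind* if its centre is $R$.

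Fix $\varepsilon=\pm1$. Let $M=W^\varepsilon(A,\sigma)$ be the Witt group of nonsingular $\varepsilon$-hermitian forms. It is a $W(R)$-module. We use the following notions from [AU1].

- A *prime m-ideal* is a pair $(I,N)$, where $I\subset W(R)$ is a prime ideal, $N$ is a proper submodule of $M$ containing $IM$, and $M/N$ is torsion-free over $W(R)/I$.
- A *morphism to $\mathbb Z$* is a ring map $f:W(R)\to\mathbb Z$ together with an additive map $g:M\to\mathbb Z$ such that $g(qh)=f(q)g(h)$. Two morphisms with $g\ne0$ are *equivalent* if they have the same $f$ and proportional $g$.
- A *reference form* is a form whose signature is nonzero at every non-nil ordering. Nil orderings are recalled below.

### Previous results

Let $R$ be a field and $A$ Azumaya. Extending the theorem of Harrison and Lorenz–Leicht, Astier and Unger [AU1] proved three things. The prime m-ideals with $2\notin I$ are the kernels of the signatures and of their reductions modulo odd primes. Every nontrivial morphism to $\mathbb Z$ is equivalent to a signature. A single reference form exists. Garrel [Ga] recast this theory, for the first kind, in terms of mixed Witt rings. The underlying local–global principle is due to Lewis–Unger [LU], and First [Fi] extended it to all finite-dimensional algebras.

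For Azumaya algebras over rings, Astier and Unger constructed continuous total signatures [AU3]. For semilocal $R$ they obtained the local–global principle [AU2], as well as a nonsingular reference form and an exact sequence for the total signature [AU4].

For $A=R$ arbitrary, Mahé [Ma] proved that the total signature has 2-primary cokernel. Brumfiel [Br] identified $W(R)[1/2]$ with the $KO$-theory of the real spectrum with 2 inverted. See [KSW, Ja] for shifted Witt groups of varieties, and [KW] for related topological twisted $K$-theory.

### Notation

For $\alpha\in\operatorname{Sper}R$, let $k(\alpha)$ be the associated real closed field, and put
$$\Sigma^\varepsilon_\alpha=W^\varepsilon(A\otimes_Rk(\alpha))/\text{torsion}.$$
This is a free abelian group of finite rank. These groups are the stalks of a sheaf $\Sigma^\varepsilon$ on $\operatorname{Sper}R$ (see §3). The *total signature* is the natural map $M\to H^0(\operatorname{Sper}R;\Sigma^\varepsilon)$.

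If $A$ is Azumaya, then $\Sigma^\varepsilon$ is locally constant with stalks $0$ or $\mathbb Z$. A connected component $Z$ of $\operatorname{Sper}R$, and each of its points, is called *nil* if $\Sigma^\varepsilon|_Z=0$. We call $Z$ *orientable* if $\Sigma^\varepsilon|_Z\cong\mathbb Z$, and *non-orientable* in the remaining case.

Let $p$ be $0$ or an odd prime, and put $\mathbb F_0=\mathbb Q$. The signature on a component $Z$ gives a ring map $W(R)\to\mathbb F_p$. Its kernels $I_{Z,p}$ are exactly the primes of $W(R)$ not containing 2. This is known, and is recovered in §5. Put
$$V_{Z,p}=M\otimes_{W(R)}\mathbb F_p .$$
The definitions immediately give the following.

- The prime m-ideals $(I_{Z,p},N)$ correspond bijectively, by taking preimages, to the proper subspaces of $V_{Z,p}$.
- The morphisms to $\mathbb Z$ correspond to the pairs $(Z,\lambda)$, where $\lambda$ is a linear form on $V_{Z,0}$ that is integral on $M$.

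So the classification problem is to compute $V_{Z,p}$. The theorem of [AU1] says that over a field it has dimension $0$ or $1$, according as the ordering is nil or not.

### New results

Let $S(R)$ be the ring of abstract continuous semialgebraic functions on $\operatorname{Sper}R$.

**Theorem A.** *For every $R$ and every finite $(A,\sigma)$, the map*
$$W^\varepsilon(A,\sigma)[\tfrac12]\longrightarrow W^\varepsilon(A\otimes_RS(R),\sigma\otimes1)[\tfrac12]$$
*is an isomorphism.*

There is no regularity, flatness or separability hypothesis. Brumfiel's theorem is the case $A=R$, $\varepsilon=1$.

Say that $R$ is *of finite type* if it is finitely generated over $\mathbb Z[1/2]$ or over $\mathbb R$. In that case let $X=\operatorname{Hom}(R,\mathbb R)$, with the Euclidean topology. Its components $X_Z$ correspond to the components $Z$ of $\operatorname{Sper}R$.

Suppose also that $A$ is Azumaya. For $x\in X$, let $Y_x$ be the set of isometry classes of hermitian spaces over $(A_x\otimes_{\mathbb R}\mathbb C,\ \sigma\otimes\text{conjugation})$ whose underlying module is simple. It has $0$, $2$ or $4$ elements, and these sets form a covering space $Y\to X$. The simple factor of $A_x\otimes\mathbb C$ that acts nontrivially on $y\in Y_x$ defines a bundle $\mathcal B$ of complex matrix algebras on $Y$.

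Let $K^0(Y;\mathcal B)$ be the Grothendieck group of bundles of $\mathcal B$-modules. The involution $\iota:y\mapsto-y$ and complex conjugation $c$ act on $(Y,\mathcal B)$, and they commute. Define
$$\mathbf K^\varepsilon(X)=K^0(Y;\mathcal B)[\tfrac12]^{\iota=-1,\ c=\varepsilon}.$$
For arbitrary $R$ and a subspace $T\subset\operatorname{Sper}R$, define
$$\mathbf H^\varepsilon(T)=\bigoplus_{j\ge0}H^{2j}\big(T;\Sigma^{(-1)^j\varepsilon}\otimes\mathbb Q\big).$$

**Theorem B.** *Let $(A,\sigma)$ be Azumaya.*

1. *If $R$ is of finite type, there is a natural isomorphism $M[\frac12]\cong\mathbf K^\varepsilon(X)$. It is linear over $W(R)[\frac12]\cong KO(X)[\frac12]$.*
2. *For every $R$ there is a natural isomorphism $M\otimes\mathbb Q\cong\mathbf H^\varepsilon(\operatorname{Sper}R)$. It is linear over $W(R)\otimes\mathbb Q\cong\bigoplus_jH^{4j}(\operatorname{Sper}R;\mathbb Q)$, and its degree zero component is the total signature.*

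The next theorem is the classification. Here $\dim Z$ denotes Krull dimension, so $\dim Z\le\dim R$.

**Theorem C.** *Let $Z$ be a connected component of $\operatorname{Sper}R$, and let $p$ be $0$ or an odd prime. For every finite $(A,\sigma)$ the following hold.*

1. *Suppose that $Z$ has a unique closed point $\alpha$, as is always the case when $R$ is semilocal. Then the signature induces $V_{Z,p}\cong\Sigma^\varepsilon_\alpha\otimes\mathbb F_p$.*
2. *Suppose that $\dim Z\le1$, or that $\dim Z\le3$ and $\Sigma^{-\varepsilon}|_Z=0$. Then the signature induces $V_{Z,p}\cong H^0(Z;\Sigma^\varepsilon)\otimes\mathbb F_p$.*

*If $(A,\sigma)$ is Azumaya, the following hold with no restriction on $R$.*

3. *We have*
$$V_{Z,0}\cong \mathbf H^\varepsilon(Z)\Big/\sum_{j>0}H^{4j}(Z;\mathbb Q)\cdot\mathbf H^\varepsilon(Z).$$
*If $R$ is of finite type, then $V_{Z,p}\cong\mathbf K^\varepsilon(X_Z)\otimes_{KO(X_Z)}\mathbb F_p$, and the equivalence classes of nontrivial morphisms to $\mathbb Z$ over $Z$ are the lines in $V_{Z,0}^*$. For general $R$, the space $V_{Z,p}$ is the colimit of these spaces over the finitely generated subrings over which $(A,\sigma)$ is defined.*
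4. *If $\sigma$ is of the first kind and $Z$ is orientable, then the signature induces $V_{Z,p}\cong\mathbb F_p$. Thus the classification of [AU1] holds verbatim over $Z$, in every dimension.*
5. *A nonsingular reference form exists if and only if no component is non-orientable. If $\sigma$ is of the first kind, the cokernel of $M\to H^0(\operatorname{Sper}R;\Sigma^\varepsilon)$ is 2-primary torsion.*

The results of [AU1] quoted above are (1) and (5) for Azumaya algebras over fields. Section 6 shows that the bounds in (2) are sharp and that the hypotheses in (4) and (5) are needed. We make no new claim about prime m-ideals with $2\in I$.

## 2. Tools

### Semialgebraic functions

We use the following standard facts [BCR, CC, Sw, SM]. Let $X$ be a locally closed semialgebraic set defined over $\mathbb Q$ or over $\mathbb R$. Let $S(X)$ be its ring of continuous semialgebraic functions, defined over the same field. Let $\widetilde X$ be the associated constructible subset of the real spectrum.

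**(S1)** We have $\operatorname{Spec}S(X)=\widetilde X$, with residue fields $k(\alpha)$. Also $S(X)_g=S(\{g\neq0\})$, and every open semialgebraic subset has the form $\{g\ne0\}$.

**(S2)** The functor $R\mapsto S(R)$ commutes with filtered colimits, and $S(R)=S(X)$ for $R$ of finite type. We have $\operatorname{Spec}S(R)=\operatorname{Sper}R$, with residue fields $k(\alpha)$. Nonnegative elements of $S(R)$ are squares.

**(S3)** With locally constant coefficients, the sheaf cohomology of $\widetilde X$ is the singular cohomology of $X$ [De].

The local rings of $S(X)$ are henselian. Indeed, let a monic polynomial $P$ have a simple root at $\alpha$. Isolate the root between germs $a<b$ such that $P(a)P(b)<0$ and $P'\neq0$ on $[a,b]$. These conditions hold on a semialgebraic neighbourhood of $\alpha$, and there they define a continuous semialgebraic root. By passage to colimits, the local rings of $S(R)$ are henselian too.

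### $L$-theory and descent

Let $B$ be a ring with involution containing $1/2$, and let $D(B)$ be its category of perfect complexes. Write $\mathbf L(B)$ for its $L$-theory spectrum **with 2 inverted** [Sc, §7]. The homotopy groups of $\mathbf L(B)$ are Balmer's Witt groups [Bal] with 2 inverted. They are 4-periodic, they commute with finite products and filtered colimits, and
$$\pi_{2j}\mathbf L(B)=W^{(-1)^j}(B)[\tfrac12].$$
Verdier quotients of categories with duality give fibre sequences [Sc, §§6–7]. Dense inclusions give equivalences, since their relative terms are 2-torsion [HS, Appendix].

We use two descent theorems; see [Lu, §§3.7.7, B.5] and [CM, §3].

**(D1)** Let $R$ be noetherian of finite dimension. Let $\Phi$ be a functor from étale $R$-algebras to spectra with $\Phi(0)=0$. Suppose that $\Phi$ takes the square formed by $R_1,R_2,R_1[1/f],R_2[1/f]$ to a cartesian square whenever $R_1\to R_2$ is étale and induces $R_1/f\cong R_2/f$. Then $\Phi$ is a Nisnevich sheaf. It vanishes if its stalks at all henselizations of étale $R$-algebras vanish.

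**(D2)** Let $T$ be a spectral space of finite Krull dimension $d$. Let $\Phi$ be a presheaf of spectra on its quasi-compact opens that satisfies Mayer–Vietoris and $\Phi(\emptyset)=0$. There is a natural strongly convergent spectral sequence $H^s(T;\underline\pi_t\Phi)\Rightarrow\pi_{t-s}\Phi(T)$. Its terms vanish for $s>d$.

The next two lemmas are standard in nature. We prove them in the generality needed.

**Lemma 2.1 (excision).** *Let $R\to R'$ be flat, and suppose that it induces $R/f\cong R'/f$. Let $B$ be an $R$-algebra with involution, and put $B'=B\otimes_RR'$. Then the fibre of $\mathbf L(B)\to\mathbf L(B_f)$ maps by an equivalence to the fibre of $\mathbf L(B')\to\mathbf L(B'_f)$.*

*Proof.* Let $D_f(B)$ be the kernel of $D(B)\to D(B_f)$. By the Thomason–Neeman theorem [Ne], it is the thick subcategory generated by $\operatorname{cone}(f:B\to B)$, and $D(B)/D_f(B)$ is dense in $D(B_f)$. So the fibres are the $L$-spectra of $D_f(B)$ and $D_f(B')$.

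Each Hom-group in $D_f(B)$ is killed by a power of $f$. By flatness, base change tensors it with $R'$. By the hypothesis and dévissage, this leaves it unchanged. Hence $D_f(B)\to D_f(B')$ is fully faithful. Its source is idempotent complete and its image contains the generator, so it is an equivalence. ∎

**Lemma 2.2 (rigidity).** *Let $(O,\mathfrak m,k)$ be a henselian local ring containing $1/2$, and let $B$ be a finite $O$-algebra with involution. Then $W^\varepsilon(B)\cong W^\varepsilon(B\otimes k)$, and $\pi_n\mathbf L(B)=0$ for odd $n$.*

*Proof.* The ring $B$ is semiperfect, and projective modules lift from $B\otimes k$. A form can be lifted and then symmetrized. The lift is nonsingular by Nakayama's lemma. This gives surjectivity.

For injectivity it suffices to show that spaces with isometric reductions are isometric. We may assume that they are $h$ and $h(u\,\cdot,\cdot)$ on one module $P$, where $u$ is self-adjoint and $u-1\in\mathfrak m\operatorname{End}_B(P)$. Then $u-1$ is integral over $\mathfrak m$, so it lies in the radical of the finite commutative $O$-algebra $O[u]$. Hensel's lemma gives $u=v^2$ with $v\in O[u]$. The element $v$ is self-adjoint, and it is the required isometry.

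For odd $n$, represent a Witt class on a minimal complex $C$. Symmetrize its form, using $1/2$. A homotopy equivalence between minimal complexes is an isomorphism, so the form pairs $C_i$ perfectly with $C_{n-i}$. The subcomplex $C_{<n/2}$ is then a lagrangian. ∎

For a field $k$, the ring $W(k)[\frac12]$ is the ring of locally constant functions $\operatorname{Sper}k\to\mathbb Z[\frac12]$ [Lam, Ch. VIII]. For a module $N$ over this ring, let $N_P$ be its stalk at an ordering $P$. It is obtained by inverting the idempotents that equal $1$ at $P$. A map of modules is bijective if it is bijective on all stalks.

The following is a transfer argument in the style of Scharlau and Dress.

**Lemma 2.3.** *Let $B$ be a $k$-algebra with involution, and let $k_P$ be the real closure of $k$ at $P$. Then $W^\varepsilon(B)[\frac12]_P\cong W^\varepsilon(B\otimes k_P)[\frac12]$.*

*Proof.* Write $N(E)=W^\varepsilon(B\otimes E)[\frac12]$. Let $E=k(\theta)\subset k_P$ be a finite extension, with induced ordering $Q$. It suffices to prove $N(k)_P\cong N(E)_Q$, and then to take the colimit over $E$.

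Let $m$ be the minimal polynomial of $\theta$. Let $U\subset\operatorname{Sper}E$ be the clopen set on which the elements $m^{(j)}(\theta)$, for $1\le j\le\deg m$, have the same signs as at $Q$. By Thom's lemma, distinct roots of $m$ are distinguished by these signs. Therefore:

$(*)$ Two distinct $k$-embeddings of $E$ into a real closed field cannot both induce orderings in $U$.

In particular, $U$ maps injectively to $\operatorname{Sper}k$. Call its image $U'$. Let $e\in W(E)[\frac12]$ be the characteristic function of $U$. By Knebusch's trace formula for quadratic forms, $e'=\operatorname{Tr}_*e$ is the characteristic function of $U'$. So $U'$ is clopen, and $U\to U'$ is a homeomorphism.

Consider the maps
$$r:e'N(k)\to eN(E),\quad x\mapsto e\,x_E,\qquad\qquad t:eN(E)\to e'N(k),\quad y\mapsto\operatorname{Tr}_*y.$$
The projection formula gives $tr(x)=e'x=x$. Let $p_1,p_2:E\to E\otimes_kE$ be the two inclusions. Base change gives
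$$rt(y)=p_{1*}(p_1^*e\cdot p_2^*e\cdot p_2^*y).$$
By $(*)$, the idempotent $p_1^*e\cdot p_2^*e$ vanishes off the diagonal factor of $E\otimes_k E$. Hence $rt(y)=y$. So $r$ is an isomorphism, and we conclude by taking stalks. ∎

## 3. Proof of Theorem A

We reduce to henselian local rings by descent, in the spirit of the commutative results of [Ja, Bac]. For a commutative $R$-algebra $R'$, put
$$\Phi(R')=\operatorname{fib}\big(\mathbf L(A\otimes R')\to\mathbf L(A\otimes S(R'))\big).$$
This functor commutes with filtered colimits. We prove that $\Phi(R)=0$.

**Step 1: $\Phi(O)=0$ when $O$ is henselian local.** Let $k$ be the residue field. By Lemma 2.2, $W(O)=W(k)$. The map
$$\pi_n\mathbf L(A\otimes O)\to\pi_n\mathbf L(A\otimes S(O))$$
is linear over $W(O)[\frac12]$. So it suffices to check that it is bijective on the stalk at each $P\in\operatorname{Sper}k$. If $k$ has no ordering, both sides are zero.

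The stalk at $P$ is obtained by inverting the idempotents $\frac12\langle1,u\rangle$, where $u\in O$ is positive at $P$. Such an element $u$ is a unit. It splits $S(O)$ as $S_+\times S_-$, with $u$ a square in $S_+$ and $-u$ a square in $S_-$. The idempotent $\frac12\langle1,u\rangle$ acts as the projection onto the first factor.

The sets $\{u>0\}$ generate the neighbourhood filter of $P$ in $\operatorname{Sper}O$. So the colimit of the resulting factors is the local ring $S(O)_P$. The stalk of the target is therefore $\pi_n\mathbf L(A\otimes S(O)_P)$.

The ring $S(O)_P$ is henselian with residue field $k_P$. By Lemma 2.2, both stalks vanish for odd $n$. For even $n$, the same lemma identifies the map on stalks with the isomorphism of Lemma 2.3.

**Step 2: $R$ finitely generated over $\mathbb Z[1/2]$.** By (D1) and Step 1, it suffices to check excision. Let $R_1\to R_2$ be a map of étale $R$-algebras with $R_1/f\cong R_2/f$. For $\mathbf L(A\otimes-)$, excision is Lemma 2.1. It remains to treat $\mathbf L(A\otimes S(-))$.

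The map $\pi:X_2\to X_1$ on real points is a local homeomorphism. It restricts to a homeomorphism $F_2\to F_1$ between the zero sets of $f$. If these are empty, then $f$ is invertible in both rings $S(X_i)$ and there is nothing to prove.

Otherwise, embed $X_2$ in $X_1\times\mathbb R^m$ so that $\pi$ is the projection. Let $U_2$ be the interior in $X_2$ of the set
$$\{x:\ \operatorname{dist}(x,F_2)<\operatorname{dist}(y,F_2)\text{ for all }y\ne x\text{ with }\pi(y)=\pi(x)\}.$$
This set is semialgebraic over $\mathbb Q$, and $\pi$ is injective on it.

We claim that $F_2\subset U_2$. If not, there are points $x_n\to z\in F_2$, and points $y_n\neq x_n$ in the same fibres, with $\operatorname{dist}(y_n,F_2)\to0$. Choose $z_n\in F_2$ with $|y_n-z_n|\to0$. Then $\pi(z_n)\to\pi(z)$. Hence $z_n\to z$, and so $y_n\to z$. This contradicts local injectivity of $\pi$ at $z$.

Thus $\pi$ maps $U_2$ homeomorphically onto an open neighbourhood $U_1$ of $F_1$, and $S(U_1)\cong S(U_2)$. By (S1), $S(U_i)=S(X_i)_{g_i}$, and $f^2+g_i^2$ is a unit of $S(X_i)$. So Lemma 2.1 applies to $S(X_i)\to S(U_i)$. It shows that the fibre of
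$$\mathbf L(A\otimes S(X_i))\to\mathbf L(A\otimes S(X_i)_f)$$
is unchanged when $X_i$ is replaced by $U_i$. The fibres for $i=1$ and $i=2$ therefore agree, which is excision.

**Step 3: general $R$.** Choose finitely many module generators of $A$, including $1$. Let $R_i$ run through the finitely generated $\mathbb Z[1/2]$-subalgebras of $R$ that contain chosen structure constants for the product and the involution. Let $A_i\subset A$ be the $R_i$-span of the generators. Then
$$A=\operatorname{colim}A_i,\qquad A\otimes_RS(R)=\operatorname{colim}A_i\otimes_{R_i}S(R_i).$$
Step 2 applied to each pair $(R_i,A_i)$ finishes the proof. ∎

### The sheaf $\Sigma^\varepsilon$ and a spectral sequence

Let $S$ be an $R$-algebra of the form $S(R)$ or $S(X)$, or a localization of one of these. Every quasi-compact open of $\operatorname{Spec}S$ is principal, because $\{f\ne0\}\cup\{g\ne0\}=\{f^2+g^2\ne0\}$.

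Define $\Sigma^\varepsilon$ as the sheaf associated with $\{g\ne0\}\mapsto W^\varepsilon(A\otimes S_g)/\text{torsion}$. By Lemma 2.2, its stalks are the groups $\Sigma^\varepsilon_\alpha$ of §1. The torsion discarded on stalks is 2-primary. Indeed, after dividing by the radical and applying Morita theory, a Witt group over $k(\alpha)$ is a sum of copies of $\mathbb Z$ and $\mathbb Z/2$.

Suppose that $\dim S<\infty$. Lemmas 2.1 and 2.2 and (D2) give a spectral sequence
$$E_2^{s,2j}=H^s\big(\operatorname{Spec}S;\Sigma^{(-1)^j}[\tfrac12]\big),\qquad E_2^{s,2j+1}=0,\qquad E_2^{s,t}\Rightarrow\pi_{t-s}\mathbf L(A\otimes S).\tag{3.1}$$
Its edge map is the total signature.

## 4. Proof of Theorem B

Let $A$ be Azumaya. Until Step 5, assume that $R$ is of finite type.

A central simple algebra with involution over a real closed field is extended from $\mathbb Q$. The scheme of isomorphisms between two Azumaya algebras with involution of the same degree and type is smooth: it is a torsor under a form of $\mathrm{PGO}_n$, $\mathrm{PGSp}_n$ or $\mathrm{PGL}_n\rtimes\mathbb Z/2$. So, by Hensel's lemma in the local rings of $S(X)$, the pair $(A,\sigma)$ is constant on the members of a finite open semialgebraic cover of $X$. It follows that $\Sigma^{\pm}$ are locally constant and that $Y\to X$ is a covering.

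**Step 1: passage to continuous functions.** For a large integer $\rho$, the compact set $X_0=X\cap\{|x|\le\rho\}$ is a semialgebraic deformation retract of $X$ [BCR, §9.3]. By (S3), the map $S(X)\to S(X_0)$ induces an isomorphism on the $E_2$-terms of (3.1). With Theorem A, this gives
$$M[\tfrac12]\cong W^\varepsilon(A\otimes S(X_0))[\tfrac12].$$
On a component over which $Y$ is empty, the involution of $A_x$ exchanges two factors. Then $\Sigma^\pm=0$, and the component contributes zero by (3.1). We discard such components.

By Stone–Weierstrass, $A\otimes S(X_0)$ is dense in the real Banach algebra $\mathcal A=A\otimes C(X_0)$. Its matrix rings are closed under inverses, and under principal square roots of elements near $1$, because these operations are fibrewise semialgebraic. The usual approximation argument now applies.

- If $e$ is an idempotent over $\mathcal A$, approximate $2e-1$ by a semialgebraic $s$. Then $\frac12(1+s(s^2)^{-1/2})$ is a semialgebraic idempotent close to $e$, and hence conjugate to $e$.
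- Forms and isomorphisms of modules can be approximated by semialgebraic ones.
- Two sufficiently close nonsingular forms $h$ and $h(u\,\cdot,\cdot)$ are isometric by $u^{1/2}$. This isometry is semialgebraic if both forms are.

So isometry classes of spaces over the two rings correspond, and $M[\frac12]\cong W^\varepsilon(\mathcal A)[\frac12]$. By homotopy invariance of the topological groups, we may now replace $X$ by $X_0$.

**Step 2: complexification.** Put $\mathcal A_{\mathbb C}=\mathcal A\otimes\mathbb C$, with involution $*=\sigma\otimes\text{conjugation}$. Define $r_\varepsilon:W^\varepsilon(\mathcal A)\to W^+(\mathcal A_{\mathbb C})$, and $t_\varepsilon$ in the opposite direction, by
$$r_+h=h_{\mathbb C},\qquad r_-h=i\,h_{\mathbb C},\qquad t_+h=\operatorname{Re}h,\qquad t_-h=\operatorname{Im}h.$$
We have $\operatorname{Re}(h_{\mathbb C})\cong h\perp h$ and $(\operatorname{Re}h)_{\mathbb C}\cong h\perp c(h)$. These give $t_\varepsilon r_\varepsilon=2$ and $r_\varepsilon t_\varepsilon=1+\varepsilon c$. Hence
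$$W^\varepsilon(\mathcal A)[\tfrac12]\cong W^+(\mathcal A_{\mathbb C})[\tfrac12]^{c=\varepsilon}.$$

**Step 3: $K$-theory.** The space $Y'=Y/\iota$ parametrizes the simple factors of the fibres $A_x\otimes\mathbb C$. So $\mathcal A_{\mathbb C}$ is the section algebra of a bundle of matrix algebras on $Y'$. The pullback of this bundle along $q:Y\to Y'$ is $\mathcal B$. Put $\Gamma=\Gamma(Y,\mathcal B)$.

On Witt groups we have $q^*q_*=1+\iota$. The composite $q_*q^*$ is multiplication by the trace form of $q$. This form is positive definite of rank 2, so it is a unit in $W(C(Y'))[\frac12]=KO(Y')[\frac12]$. Here and below we use that classes of rank zero on a finite complex are nilpotent. Thus
$$W^+(\mathcal A_{\mathbb C})[\tfrac12]\cong W^+(\Gamma)[\tfrac12]^{\iota=1}.$$

Call a hermitian form over $\Gamma$ *positive* if its fibre at each $y$ is an orthogonal sum of copies of $y$. On each fibre of a module, the positive forms make up a nonempty convex set. A partition of unity therefore gives a positive form $\langle u\rangle$ on the module $\Gamma$.

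The involution $a\mapsto u^{-1}a^*u$ makes $\Gamma$ a $C^*$-algebra. Scaling by $u^{-1}$ carries positive forms to positive definite forms. The Witt group of a unital $C^*$-algebra is its $K_0$ [Ro, §1]. So we obtain
$$W^+(\Gamma)\cong K^0(Y;\mathcal B),\qquad h\mapsto[E_+]-[E_-],$$
where $E_+\perp E_-$ is a decomposition of $h$ into a positive and a negative part. This description does not involve $u$. The isomorphism commutes with $c$. It anticommutes with $\iota$, because $\iota$ exchanges positive and negative forms.

Steps 1–3 give $M[\frac12]\cong\mathbf K^\varepsilon(X)$. The maps are compatible with base change and with multiplication by symmetric forms. For $A=R$ and $\varepsilon=1$, the result is $W(R)[\frac12]\cong KO(X)[\frac12]$. This proves (1).

**Step 4: the Chern character.** Write $\mathcal B=\operatorname{End}\mathcal V$, where $\mathcal V$ is a twisted vector bundle of locally constant rank $n$. The $\mathcal B$-modules are the bundles $\mathcal V^*\otimes\mathcal E$, where $\mathcal E$ has the same twist as $\mathcal V$.

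Tensoring with $\mathcal V^*$ gives the forgetful map $K^0(Y;\mathcal B)\to K^0(Y)$. Tensoring with $\mathcal V$ gives a map back. Both composites are multiplication by $[\mathcal B]$, which is a unit rationally. Therefore
$$\tfrac1n\operatorname{ch}:K^0(Y;\mathcal B)\otimes\mathbb Q\xrightarrow{\ \sim\ }H^{\rm even}(Y;\mathbb Q).$$
Since $c$ is antilinear, $\operatorname{ch}_j(cE)=(-1)^jc^*\operatorname{ch}_j(E)$. Consequently
$$M\otimes\mathbb Q\cong\bigoplus_jH^{2j}(Y;\mathbb Q)^{\iota=-1,\ c^*=(-1)^j\varepsilon}.\tag{4.1}$$

Applied to a single point $x$, this reads $\Sigma^\delta_x\otimes\mathbb Q\cong H^0(Y_x;\mathbb Q)^{\iota=-1,\,c^*=\delta}$ for $\delta=\pm1$. By naturality, this is an isomorphism of local systems. As $Y\to X$ is a finite covering, the right side of (4.1) equals $\bigoplus_jH^{2j}(X;\Sigma^{(-1)^j\varepsilon}\otimes\mathbb Q)$. Its degree zero part is the signature by construction. With (S3), this proves (2) for $R$ of finite type.

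**Step 5: general $R$.** The pair $(A,\sigma)$ descends to an Azumaya algebra with involution over a finitely generated $\mathbb Z[1/2]$-subalgebra of $R$. Let $R_i$ run through the larger finitely generated subrings. Then $\operatorname{Sper}R=\lim\operatorname{Sper}R_i$, and $\Sigma^\pm$ are pulled back from each stage. Sheaf cohomology takes such limits of spectral spaces to colimits. Witt groups also commute with filtered colimits. So (2) follows in general. ∎

## 5. Proof of Theorem C

Put $\Lambda=W(R)[\frac12]$. With $R_i$ as above, $\Lambda=\operatorname{colim}KO(X_i)[\frac12]$. So the signature $\Lambda\to H^0(\operatorname{Sper}R;\mathbb Z[\frac12])$ is onto, and its kernel consists of nilpotent elements. This gives the list of primes $I_{Z,p}$ used in §1.

A clopen set $U\subset\operatorname{Sper}R$ defines a direct factor of $S(R)$. By Theorem A, it also defines an idempotent of $\Lambda$. Let $S_Z$, $\Lambda_Z$ and $M_Z$ be the localizations of $S(R)$, $\Lambda$ and $M[\frac12]$ at the idempotents of all clopen sets $U\supset Z$. A component of a spectral space is the intersection of its clopen neighbourhoods. Together with Theorem A, this gives
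$$\operatorname{Spec}S_Z=Z,\qquad M_Z=W^\varepsilon(A\otimes S_Z)[\tfrac12],\qquad V_{Z,p}=M_Z\otimes_{\Lambda_Z}\mathbb F_p.\tag{5.1}$$

**(1)** If $\alpha$ is the only closed point of $Z$, then $S_Z$ is the henselian local ring $S(R)_\alpha$. Lemma 2.2 gives $M_Z\cong\Sigma^\varepsilon_\alpha[\frac12]$, and $\Lambda_Z$ acts on it through the signature. Now apply (5.1).

For semilocal $R$, a theorem of Knebusch says that distinct closed points of $\operatorname{Sper}R$ give distinct signatures on $W(R)$; see [AU2, §2]. They therefore lie in distinct components.

**(2)** Apply (3.1) to $S_Z$. The terms contributing to $M_Z$ are $H^0(\Sigma^\varepsilon),H^2(\Sigma^{-\varepsilon}),H^4(\Sigma^\varepsilon),\dots$, all with 2 inverted. The differentials leaving the first term land in subquotients of $H^3(\Sigma^{-\varepsilon}),H^5(\Sigma^\varepsilon),\dots$. Under either hypothesis, all these groups vanish except the first. So $M_Z\cong H^0(Z;\Sigma^\varepsilon)[\frac12]$, and (5.1) applies.

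**(3)** Localize Theorem B(2) at $Z$. This gives $M_Z\otimes\mathbb Q\cong\mathbf H^\varepsilon(Z)$ as a module over $\bigoplus_jH^{4j}(Z;\mathbb Q)$. The signature on this ring is the projection to degree zero. The formula for $V_{Z,0}$ follows from (5.1). The formula for $V_{Z,p}$ follows from Theorem B(1), and tensor products commute with filtered colimits.

If $R$ is of finite type, the map $M\to\mathbf H^\varepsilon(Z)$ factors through a subgroup of the finitely generated group $K^0(Y)$. So the image of $M$ in $V_{Z,0}$ is a lattice. Every line in $V_{Z,0}^*$ therefore contains a nonzero form that is integral on $M$.

**(4)** We prove a stronger statement:

$(**)$ *$M_Z$ is free of rank one over $\Lambda_Z$, on an element whose signature generates $\Sigma^\varepsilon[\frac12]$ on $Z$.*

First let $R$ be of finite type, and work over the compact retract of $X_Z$. The bundle $A\otimes\mathbb C$ carries a $\mathbb C$-linear involution. So its structure group reduces to $O_n(\mathbb C)/\{\pm1\}$ or $Sp_n(\mathbb C)/\{\pm1\}$. Lifting the transition functions on a good cover, we get $A\otimes\mathbb C=\operatorname{End}\mathcal V$, where $\mathcal V$ is twisted by a cocycle with values in $\{\pm1\}$.

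We use exterior powers, as in [AW]. The bundle $\mathcal E=\bigoplus_{j\text{ odd}}\bigwedge^j\mathcal V$ has the same twist as $\mathcal V$, and it has rank $2^{n-1}$. Tensoring with $\mathcal E$ and with $\mathcal E^*$ gives maps between untwisted and twisted $K$-theory. Their composites are multiplication by $[\operatorname{End}\mathcal E]$, which is a unit once 2 is inverted. So $[\mathcal E]$ is a basis of twisted $K$-theory with 2 inverted, both on $X_Z$ and on $Y$.

The class $e=\frac12([\mathcal E]+c[\mathcal E])$ has the same rank as $\mathcal E$, so it is also a basis. It is fixed by $c$ and by $\iota$. Hence
$$M_Z\cong K^0(Y)[\tfrac12]^{\iota=-1,\ c=\varepsilon}\cdot e.$$

The case of a point in (4.1) shows that $Y$ is the orientation double cover of $\Sigma^\varepsilon$. It also shows that $c$ acts on the space $Y$ as the identity if $\varepsilon=1$, and as $\iota$ if $\varepsilon=-1$. Since $Z$ is orientable, $Y=X_Z\sqcup X_Z$. In both cases, the eigenspace above is therefore the conjugation-invariant part of $K^0(X_Z)[\frac12]$. That part is $KO(X_Z)[\frac12]=\Lambda_Z$. The generator restricts to a generator at each point, which proves $(**)$ in finite type.

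For general $R$, let $Z_i\subset\operatorname{Sper}R_i$ be the component containing the image of $Z$. We have $H^0(Z;\Sigma^\varepsilon)=\operatorname{colim}H^0(Z_i;\Sigma^\varepsilon)$, so $Z_i$ is orientable for large $i$. A basis at one stage remains a basis at later stages, because an element of $\Lambda_{Z_i}$ whose signature is a unit of $\mathbb Z[\frac12]$ is a unit. Passing to the colimit gives $(**)$.

**(5)** The signature of a nonsingular reference form is a nowhere vanishing section of $\Sigma^\varepsilon$ on the non-nil locus. It orients every non-nil component.

Conversely, suppose that all non-nil components are orientable. An orientation of a component extends to a clopen neighbourhood. By compactness, we obtain a section of $\Sigma^\varepsilon$ that is nonzero on the whole non-nil locus. By Theorem B(2), a positive multiple of this section is the signature of a Witt class. Any form in that class is a reference form.

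For the last assertion we may assume that $R$ is of finite type, by passing to colimits. The group $H^0(Z;\Sigma^\varepsilon)$ vanishes unless $Z$ is orientable. On the orientable components, $(**)$ shows that the signature is onto after inverting 2. ∎

## 6. Examples and sharpness

Write $\mathbb R[S^d]=\mathbb R[x_0,\dots,x_d]/(\sum x_i^2-1)$.

**Example 1: non-orientable components.** Let $R$ and $L$ be the even and odd parts of $\mathbb R[S^d]$. Then $X=\mathbb{RP}^d$, and $L$ is the tautological line bundle. Let $A=\operatorname{End}_R(R\oplus L)$, with the involution adjoint to the $L$-valued form $((r,l),(r',l'))\mapsto rl'+r'l$. Take $\varepsilon=1$.

By Morita theory, hermitian forms over $A$ correspond to $L$-valued symmetric forms. So $\Sigma^+$ is the nontrivial rank one local system on $\mathbb{RP}^d$, and $\Sigma^-=0$. No ordering is nil, yet every nonsingular form has signature zero.

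- For $d=1$, all the spaces $V_{Z,p}$ vanish. So orientability is needed in C(4), and a nonsingular reference form need not exist over a Dedekind domain.
- For $d=4$, we get $V_{Z,0}=H^4(\mathbb{RP}^4;\Sigma^+\otimes\mathbb Q)=\mathbb Q$. So there is a nontrivial morphism to $\mathbb Z$ although all signatures vanish. The bound 3 in C(2) is sharp.

**Example 2: the 2-sphere.** Let $R=\mathbb R[S^2]$ and $\varepsilon=1$.

For $A=M_2(R)$ with its symplectic involution, every ordering is nil, but $V_{Z,0}=H^2(S^2;\mathbb Q)=\mathbb Q$. The bound 1 in C(2) is sharp.

For $A=R\otimes_{\mathbb R}\mathbb C$ with conjugation, $Z$ is orientable and $V_{Z,0}=H^0\oplus H^2=\mathbb Q^2$. So infinitely many prime m-ideals, and infinitely many inequivalent morphisms, lie over a single signature of $R$. Thus C(4) fails for unitary involutions.

**Example 3: an odd prime that is invisible rationally.** We use lens spaces, following Karoubi's examples of odd torsion in Witt rings. Let $p$ be an odd prime, let $\mathbb Z/p$ act on $S^3\subset\mathbb C^2$ by scalars, and let $R=\mathbb R[S^3]^{\mathbb Z/p}$. Take $A=R$ and $\varepsilon=-1$.

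Then $X$ is the lens space $S^3/(\mathbb Z/p)$. We have $K^0(X)=\mathbb Z\oplus\mathbb Z/p$, and conjugation acts by $-1$ on the second summand. So $M[\frac12]=\mathbb Z/p$. Hence $V_{Z,p}=\mathbb F_p$, while $V_{Z,0}=0$.

**Example 4: odd torsion in the cokernel.** Embed $PU(3)$ in $SU(8)$ by the adjoint representation. Let $R$ be the coordinate ring of the real affine variety $SU(8)/PU(3)$. Let $A$ be the twist of $(M_3(\mathbb C),*)$ by the tautological $PU(3)$-torsor. Let $X_Z$ be the quotient of the compact Lie groups.

This space is simply connected, with $H_2=\pi_2=\mathbb Z/3$. The obstruction in $H^2(X_Z;\mathbb Z/3)$ to lifting the torsor to $SU(3)$ is nonzero, and $H^2(X_Z;\mathbb Z)=0$. So the topological Brauer class has order 3. Taking determinants shows that every twisted bundle has rank divisible by 3. Hence every signature on $Z$ is divisible by 3, and the second assertion of C(5) fails for unitary involutions.
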